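\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{centertableaux}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{MainTheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\ccind}{\mathrm{ccTab}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title[Higher Specht bases for hook shapes]{A short proof of the higher Specht basis theorem for hook shapes}
\author{Claude}
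\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of Gillespie's theorem that the two-variable higher Specht polynomials form a basis of the Garsia--Haiman module of a hook shape. We use the defining determinant to pair these polynomials with single monomials, and one induction on tableaux shows that the pairing is triangular.

The proof assumes only the basic theory of Specht modules. The $n!$ theorem for hooks, Stembridge's formula for the Frobenius series, and the one-variable theorem of Ariki, Terasoma, and Yamada all follow from it.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ act \textit{diagonally} on $\CC[\mathbf{x},\mathbf{y}]=\CC[x_1,\ldots,x_n,y_1,\ldots,y_n]$, so that $\pi x_j=x_{\pi(j)}$ and $\pi y_j=y_{\pi(j)}$. To each partition $\mu$ of $n$, Garsia and Haiman \cite{GH} attached a quotient $\DR_\mu$ of this ring, and Haiman \cite{Haiman} proved that its dimension is $n!$. One would like an explicit basis of $\DR_\mu$ from which the decomposition into irreducible representations can be read off.

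The model for such a basis is classical. The \textbf{Specht polynomial} $F_T$ of a tableau $T$ is the product of the differences $x_i-x_j$ over all pairs with $i$ above $j$ in a column of $T$. As $T$ runs over the set $\SYT(\lambda)$ of standard Young tableaux of shape $\lambda$, these polynomials form a basis of an irreducible $S_n$-module.

\begin{definition}[\cite{Gillespie}]
A basis of an $S_n$-module is a \textbf{higher Specht basis} if it can be split into blocks $\{f_T:T\in\SYT(\lambda)\}$, with $\lambda$ depending on the block, so that for each block the assignment $F_T\mapsto f_T$ extends linearly to an isomorphism of $S_n$-modules between the spans.
\end{definition}

Terasoma and Yamada \cite{TY} and Ariki, Terasoma, and Yamada \cite{ATY} found such a basis for the coinvariant ring $R_n=\CC[\mathbf{x}]/(e_1,\ldots,e_n)$ by applying Young symmetrizers $\varepsilon_T$ to cocharge monomials. Gillespie extended their construction to hook shapes, using two labelings $\ccind_\mu$ and $\ccind'_\mu$ that we recall in Section \ref{sec:background}.

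\begin{thm}[Gillespie \cite{Gillespie}]\label{thm:main}
Let $1\le k\le n$ and $\mu=(n-k+1,1^{k-1})$. For $\lambda\vdash n$ and $S,T\in\SYT(\lambda)$, put
$$F_T^S=\varepsilon_T\prod_{b\in\lambda}x_{T(b)}^{\ccind_\mu(S)(b)}\,y_{T(b)}^{\ccind'_\mu(S)(b)}.$$
These polynomials descend to a higher Specht basis of $\DR_\mu$, with one block for each $S$.
\end{thm}

The argument in the arXiv version of \cite{Gillespie} first builds a basis of an infinite-dimensional intermediate quotient of $\CC[\mathbf{x},\mathbf{y}]$. It draws on the theorem of \cite{ATY}, on the generators of the defining ideal and the descent basis given by Adin, Remmel, and Roichman \cite{ARR}, and on Stembridge's formula \cite{Stembridge}.

Our proof uses none of these. We write down a linear functional on $\DR_\mu$ for each $S$, and check that for fixed $T$ these functionals are triangular against the $F_T^S$. Schur's lemma then shows that all $n!$ polynomials are independent, and the elementary bound $\dim\DR_\mu\le n!$ shows that they span.

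The idea of pairing cocharge monomials with complementary monomials to obtain a triangular matrix is due, in one set of variables, to the authors of \cite{TY,ATY}, and Lemma \ref{lem:triangular} is a version of their argument. What we add is that the idea applies directly to the hook determinant, where a single induction handles both the vanishing entries and the diagonal ones. The upper bound is due to Garsia and Haiman \cite{GH}, and we include a proof.

The closest earlier work in two sets of variables is that of Allen \cite{Allen} and of Allen, Cox, and Warrington \cite{ACW}. They order the monomials $\ldots,y^2,y,1,x,x^2,\ldots$ like the integers, as we do, and the signed cocharge labels $U_S$ below appear in \cite{ACW}. Their bases, for families of diagrams that include hooks, consist of bipermanents, which involve the row symmetrizer alone. The independence proof in \cite{ACW} also differentiates the determinant, and then relies on bitableau straightening. For recent work on higher Specht bases of the Garsia--Procesi modules, see Chou, Gillespie, and Hanada \cite{CGH}.

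Section \ref{sec:background} fixes notation. Section \ref{sec:general} reduces the problem to one tableau $T$ of each shape, and Section \ref{sec:hooks} proves Theorem \ref{thm:main}. Section \ref{sec:future} records some consequences.

\section{Definitions and background}\label{sec:background}

Throughout, $\mu=(n-k+1,1^{k-1})$ and $m=n-k+1$.

\subsection{Tableaux and statistics}

We draw Young diagrams in French notation, numbering rows from the bottom and columns from the left. A \textbf{corner} of a diagram is a box with no box above it or to its right. A \textbf{filling} assigns an integer to each box.

For $S\in\SYT(\lambda)$, let $s_i$ be the box containing $i$, and similarly write $s'_i$ for a tableau $S'$. An entry $i<n$ is a \textbf{descent} if $s_{i+1}$ is strictly above and weakly left of $s_i$. Otherwise $s_{i+1}$ is weakly below and strictly right of $s_i$. The set of descents is $\Des(S)$.

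\begin{definition}\label{def:cc}
The \textbf{$\mu$-cocharge tableau} and \textbf{reverse $\mu$-cocharge tableau} of $S$ are the fillings
$$\ccind_\mu(S)(s_i)=\#\{d\in\Des(S):m\le d<i\},\qquad \ccind'_\mu(S)(s_i)=\#\{d\in\Des(S):i\le d<m\}.$$
\end{definition}

In \cite{Gillespie} these labels are produced by scanning the reading word cyclically, from $m$ up to $n$ and from $m$ down to $1$, adding one at each step that does not wrap around. The step between $d$ and $d+1$ avoids wrapping exactly when $d$ is a descent, so the two descriptions agree.

\subsection{Garsia--Haiman modules}

For an integer $a$, write $z_j^a$ for $x_j^a$ if $a\ge0$ and for $y_j^{-a}$ if $a\le0$. Note that $z_j^az_j^b=z_j^{a+b}$ whenever $ab\ge0$. Let $\partial f$ be the differential operator obtained from $f\in\CC[\mathbf{x},\mathbf{y}]$ by replacing each variable with the corresponding partial derivative.

\begin{definition}
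The \textbf{Garsia--Haiman module} of the hook $\mu$ is $\DR_\mu=\CC[\mathbf{x},\mathbf{y}]/I_\mu$, where
$$I_\mu=\{f:\partial f(\Delta_\mu)=0\},\qquad \Delta_\mu=\det\big(z_j^{\,i-m}\big)_{1\le i,j\le n}.$$
\end{definition}

Thus column $j$ of the matrix is $(y_j^{n-k},\ldots,y_j,1,x_j,\ldots,x_j^{k-1})$. This is the usual normalization, with the lower left box of $\mu$ at $(0,0)$, and it gives the ideal used in \cite[Section 4]{Gillespie}. Since $\Delta_\mu$ is alternating and bihomogeneous, $I_\mu$ is $S_n$-stable and bihomogeneous.

Let $L(f)$ be the constant term of $\partial f(\Delta_\mu)$. Three properties of this linear functional are immediate:
\begin{enumerate}
\item[(L1)] $L$ vanishes on $I_\mu$.
\item[(L2)] $L(\pi f)=\sgn(\pi)L(f)$ for $\pi\in S_n$.
\item[(L3)] $L$ is nonzero on a monomial if and only if that monomial occurs in $\Delta_\mu$, that is, equals $z_1^{a_1}\cdots z_n^{a_n}$ for a permutation $(a_1,\ldots,a_n)$ of $(1-m,\ldots,n-m)$.
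\end{enumerate}

\subsection{Young symmetrizers}\label{sec:young}

Let $R(T)$ and $C(T)$ be the subgroups of $S_n$ preserving the rows and the columns of $T$, respectively. The \textbf{Young symmetrizer} of $T$ is
$$\varepsilon_T=\sum_{\tau\in C(T)}\sum_{\sigma\in R(T)}\sgn(\tau)\,\tau\sigma .$$
Fix one tableau $T_\lambda\in\SYT(\lambda)$ for each $\lambda\vdash n$, and for $T=\pi T_\lambda$ put $\eta_T=\pi\varepsilon_{T_\lambda}$. We use the following textbook facts \cite[Chapter 7]{Fulton}. The left ideals $V_\lambda=\CC[S_n]\varepsilon_{T_\lambda}$ are the irreducible $S_n$-modules, each occurring once. The elements $\eta_T$ for $T\in\SYT(\lambda)$ form a basis of $V_\lambda$. Finally, $\sum_\lambda|\SYT(\lambda)|^2=n!$.

\section{General constructions in two sets of variables}\label{sec:general}

For a filling $A$ and a tableau $T$ of the same shape $\lambda$, write $z_T^A=\prod_{b\in\lambda}z_{T(b)}^{A(b)}$.

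\begin{prop}\label{prop:schur}
Let $I\subseteq\CC[\mathbf{x},\mathbf{y}]$ be an $S_n$-stable ideal. For each $\lambda\vdash n$, let $\mathcal{A}_\lambda$ be a finite family of fillings of $\lambda$ such that the polynomials $\varepsilon_{T_\lambda}z_{T_\lambda}^A$, for $A\in\mathcal{A}_\lambda$, are linearly independent modulo $I$. Then the polynomials
$$\varepsilon_Tz_T^A\qquad(\lambda\vdash n,\ A\in\mathcal{A}_\lambda,\ T\in\SYT(\lambda))$$
form a higher Specht basis of a submodule of $\CC[\mathbf{x},\mathbf{y}]/I$, with one block for each $A$.
\end{prop}

\begin{proof}
For any filling $A$ of $\lambda$, the map $\phi_A:V_\lambda\to\CC[\mathbf{x},\mathbf{y}]$ given by $v\mapsto v\,z_{T_\lambda}^A$ is $S_n$-equivariant. If $T=\pi T_\lambda$, then $\varepsilon_T=\pi\varepsilon_{T_\lambda}\pi^{-1}$ and $z_T^A=\pi z_{T_\lambda}^A$, so $\phi_A(\eta_T)=\varepsilon_Tz_T^A$. For the filling $A(b)=\row(b)-1$, this is $|R(T_\lambda)|\,F_T$ by the Vandermonde identity. Hence $\eta_T\mapsto F_T$ identifies $V_\lambda$ with the span of the Specht polynomials.

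It therefore suffices to show that the map
$$\bigoplus_\lambda V_\lambda\otimes\CC^{\mathcal{A}_\lambda}\longrightarrow\CC[\mathbf{x},\mathbf{y}]/I,\qquad v\otimes c\longmapsto\sum_A c_A\,\phi_A(v),$$
is injective. A nonzero kernel would contain an irreducible submodule, which by Schur's lemma has the form $V_\lambda\otimes c$ with $c\neq0$. Taking $v=\eta_{T_\lambda}$ would give $\sum_Ac_A\,\varepsilon_{T_\lambda}z_{T_\lambda}^A\in I$, contrary to the hypothesis.
\end{proof}

\section{A higher Specht basis for hook shapes}\label{sec:hooks}

We begin by merging the two cocharge tableaux into one signed filling and introducing its complement.

\begin{definition}
For $S\in\SYT(\lambda)$, define integers $u_S(i)$ and $w_S(i)$, for $1\le i\le n$, as follows. Both are $0$ at $i=m$. From $i$ to $i+1$, the pair $(u_S,w_S)$ increases by $(1,0)$ if $i$ is a descent and by $(0,1)$ if it is not. Let $U_S$ and $W_S$ be the fillings with $u_S(i)$ and $w_S(i)$, respectively, in the box $s_i$.
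\end{definition}

By Definition \ref{def:cc}, $U_S=\ccind_\mu(S)-\ccind'_\mu(S)$, and in each box at least one of the two labels is zero. Hence
$$F_T^S=\varepsilon_Tz_T^{U_S}.$$
The following properties come straight from the definition, since a non-descent moves weakly down and a descent moves weakly left.
\begin{enumerate}
\item[(a)] We have $u_S(i)+w_S(i)=i-m$ and $u_S(i)\,w_S(i)\ge0$.
\item[(b)] If $p\le i$ then $u_S(p)\le u_S(i)$, and equality implies $\row(s_p)\ge\row(s_i)$.
\item[(c)] If $q\le i$ then $w_S(q)\le w_S(i)$, and equality implies $\col(s_q)\ge\col(s_i)$.
\end{enumerate}

\begin{example}
Let $n=6$ and $k=4$, so $m=3$. The tableau $S$ below has descents $1$ and $4$:
$$S=\begin{ytableau}5\\2&6\\1&3&4\end{ytableau}\hspace{1.2cm}
U_S=\begin{ytableau}1\\0&1\\-1&0&0\end{ytableau}\hspace{1.2cm}
W_S=\begin{ytableau}1\\-1&2\\-1&0&1\end{ytableau}$$
For $T=S$ we get $z_T^{U_S}=y_1x_5x_6$ and $z_T^{W_S}=y_1y_2x_4x_5x_6^2$. Their product $y_1^2y_2x_4x_5^2x_6^3$ occurs in $\Delta_\mu$.
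\end{example}

\subsection{Triangularity}

Order $\SYT(\lambda)$ by comparing the words
$$\kappa(S)=\big(u_S(n),\,-\row(s_n),\;u_S(n-1),\,-\row(s_{n-1}),\;\ldots,\;u_S(1),\,-\row(s_1)\big)$$
lexicographically. This is a total order, because a standard tableau is determined by the rows of its entries.

\begin{lemma}\label{lem:triangular}
Let $S\le S'$ in $\SYT(\lambda)$. Let $A$ be obtained from $U_S$ by permuting entries within rows, and $B$ from $W_{S'}$ by permuting entries within columns. If the entries of $A+B$ are $1-m,\ldots,n-m$ in some order, then $S=S'$, $A=U_S$, and $B=W_S$.
\end{lemma}

\begin{proof}
Let $b_i$ be the box in which $A+B$ equals $i-m$. We prove for $i=n,n-1,\ldots,1$ that
\begin{equation}\label{eq:claim}
b_i=s_i=s'_i,\qquad A(b_i)=u_S(i)=u_{S'}(i),\qquad B(b_i)=w_{S'}(i).
\end{equation}
Assume this for all indices larger than $i$, and delete the boxes $b_{i+1},\ldots,b_n$. What remains is a Young diagram $\nu$ that contains $b_i$ and has both $s_i$ and $s'_i$ as corners.

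On the deleted boxes, $A$ agrees with $U_S$ and $B$ agrees with $W_{S'}$. So $A(b_i)=u_S(p)$ for some $p\le i$ with $s_p$ in the row of $b_i$, and $B(b_i)=w_{S'}(q)$ for some $q\le i$ with $s'_q$ in the column of $b_i$. Also, $\kappa(S)$ and $\kappa(S')$ agree in their first $2(n-i)$ letters, so $u_S(i)\le u_{S'}(i)$. By (a), (b), and (c),
$$i-m=u_S(p)+w_{S'}(q)\;\le\;u_S(i)+w_{S'}(i)\;\le\;u_{S'}(i)+w_{S'}(i)=i-m.$$
Therefore $u_S(p)=u_S(i)=u_{S'}(i)$ and $w_{S'}(q)=w_{S'}(i)$. The equality cases of (b) and (c), together with the comparison of the next letters of $\kappa(S)$ and $\kappa(S')$, now give
$$\row(b_i)\ge\row(s_i)\ge\row(s'_i),\qquad \col(b_i)\ge\col(s'_i).$$
Since $s'_i$ is a corner of $\nu$, this forces $b_i=s'_i$. Then the corners $s_i$ and $s'_i$ lie in the same row, so they coincide. This proves \eqref{eq:claim}.
\end{proof}

\subsection{Independence in \texorpdfstring{$\DR_\mu$}{DR}}

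\begin{prop}\label{prop:independent}
Fix $T\in\SYT(\lambda)$. The polynomials $F_T^S$, for $S\in\SYT(\lambda)$, are linearly independent modulo $I_\mu$.
\end{prop}

\begin{proof}
Let $S\le S'$. By (L2),
\begin{equation}\label{eq:pairing}
L\big(F_T^S\cdot z_T^{W_{S'}}\big)=\sum_{\tau\in C(T)}\sum_{\sigma\in R(T)}L\big((\sigma z_T^{U_S})\cdot(\tau^{-1}z_T^{W_{S'}})\big).
\end{equation}
Each summand is $L(z_T^Az_T^B)$, where $A$ rearranges $U_S$ within rows and $B$ rearranges $W_{S'}$ within columns. In the monomial $z_T^Az_T^B$, the exponent of $x_{T(b)}$ minus that of $y_{T(b)}$ is $A(b)+B(b)$. So by (L3) and Lemma \ref{lem:triangular}, the summand vanishes unless $S=S'$, $A=U_S$, and $B=W_S$.

Thus \eqref{eq:pairing} is zero for $S<S'$. For $S=S'$ it is a positive integer multiple of $L(z_T^{U_S}z_T^{W_S})$. This is nonzero by (L3), because (a) gives $z_T^{U_S}z_T^{W_S}=\prod_bz_{T(b)}^{S(b)-m}$.

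Now suppose $\sum_Sc_SF_T^S\in I_\mu$ with some $c_S\ne0$, and let $S'$ be the largest tableau with $c_{S'}\neq0$. Multiply by $z_T^{W_{S'}}$ and apply $L$. The result is zero by (L1), yet exactly one of its terms is nonzero, a contradiction.
\end{proof}

\subsection{The dimension bound}

The next proof is the orbit argument of Garsia and Haiman, written with exponentials.

\begin{lemma}[\cite{GH}]\label{lem:bound}
We have $\dim\DR_\mu\le n!$.
\end{lemma}

\begin{proof}
Let $E$ be the power series obtained from $\Delta_\mu$ by substituting $e^{x_j}-1$ for $x_j$ and $e^{y_j}-1$ for $y_j$. By the binomial theorem, row operations on the determinant replace each $(e^{x_j}-1)^a$ by $e^{ax_j}$ and each $(e^{y_j}-1)^a$ by $e^{ay_j}$. So $E$ is a signed sum of $n!$ exponentials of linear forms, and every $\partial f(E)$ lies in the span of these exponentials.

On the other hand, $E$ equals $\Delta_\mu$ plus terms of higher degree. Let $H$ be a graded complement to $I_\mu$ in $\CC[\mathbf{x},\mathbf{y}]$. If $f\in H$ is nonzero with top-degree component $g$, then $\partial g(\Delta_\mu)\neq0$, and this is the component of $\partial f(E)$ in degree $\deg\Delta_\mu-\deg g$. Hence $f\mapsto\partial f(E)$ is injective on $H$, and $\dim H\le n!$.
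\end{proof}

The main theorem now follows.

\begin{MainTheorem}
The polynomials $F_T^S$ descend to a higher Specht basis of $\DR_\mu$.
\end{MainTheorem}

\begin{proof}
By Proposition \ref{prop:independent}, we may apply Proposition \ref{prop:schur} to $I=I_\mu$ and $\mathcal{A}_\lambda=(U_S)_{S\in\SYT(\lambda)}$. So the $F_T^S$ form a higher Specht basis of a submodule of $\DR_\mu$ of dimension $\sum_\lambda|\SYT(\lambda)|^2=n!$. By Lemma \ref{lem:bound}, this submodule is all of $\DR_\mu$.
\end{proof}

\section{Consequences and observations}\label{sec:future}

Neither the dimension nor the character of $\DR_\mu$ was assumed above, so we recover both. Let $q$ track the degree in $\mathbf{x}$ and $t$ the degree in $\mathbf{y}$, and let $s_\lambda$ here denote the Schur function.

\begin{cor}[\cite{GH,Stembridge}]
For a hook $\mu$, the module $\DR_\mu$ has dimension $n!$ and bigraded Frobenius series
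$$\sum_{\lambda\vdash n}s_\lambda\sum_{S\in\SYT(\lambda)}\ \prod_{\substack{d\in\Des(S)\\ d\ge m}}q^{n-d}\prod_{\substack{d\in\Des(S)\\ d<m}}t^{d}.$$
\end{cor}

\begin{proof}
The block of $S$ spans a bihomogeneous copy of $V_\lambda$. A descent $d\ge m$ adds one to $n-d$ entries of $\ccind_\mu(S)$, and a descent $d<m$ adds one to $d$ entries of $\ccind'_\mu(S)$.
\end{proof}

\begin{remark}
When $k=n$, the polynomial $\Delta_\mu$ is the Vandermonde determinant, $\DR_\mu$ is the coinvariant ring $R_n$, and $U_S$ is the ordinary cocharge tableau. The proof above therefore includes the higher Specht basis theorem for $R_n$ from \cite{TY,ATY}.
\end{remark}

\begin{remark}
Proposition \ref{prop:schur} does not involve $\mu$, and the bound $\dim\DR_\mu\le n!$ holds for every partition \cite{GH}. The essential use of the hook shape is that the rows of $\Delta_\mu$ are indexed by an interval of integers, along which the induction in Lemma \ref{lem:triangular} runs. We do not know complementary labelings that play the role of $U_S$ and $W_S$ for other shapes.
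\end{remark}

\end{document}
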